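# The matching ratio is local: a proof by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** The matching ratio converges along every Benjamini–Schramm convergent sequence of bounded-degree graphs (Nguyen–Onak; Elek–Lippner). We give a short, self-contained proof. Put independent uniform numbers from $[-t,t]$ on the edges to form a skew-symmetric matrix $A$. The determinant $\det(I+A)$ is a positive quadratic in each edge variable. This forces its expected logarithm to be $2\nu\log t$, where $\nu$ is the matching number, up to an error independent of $t$. A log-determinant is approximately a sum over short closed walks, and the theorem follows.

## 1. The theorem, earlier proofs, and what is new

Graphs are finite and simple, and logarithms are natural. For $G=(V,E)$, let $\nu(G)$ be the size of a maximum matching and let $m(G)=\nu(G)/|V|$. Let $B_r(v)$ be the ball of radius $r$ rooted at $v$. For a rooted graph $B$, let $p_{G,r}(B)$ be the proportion of vertices $v$ with $B_r(v)\cong B$. A sequence $(G_n)$ with degrees at most $d$ is *Benjamini–Schramm convergent* if $p_{G_n,r}(B)$ converges for every $r$ and $B$.

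**Theorem** ([EL, Theorem 1]; see also [NO]). *If $(G_n)$ is a Benjamini–Schramm convergent sequence of graphs with degrees at most $d$, then $\lim_n m(G_n)$ exists.*

### Earlier proofs

The proofs I know follow one of two routes.

**Augmenting paths.** Nguyen and Onak [NO] construct an almost maximum matching by a local algorithm. Elek and Lippner [EL] construct a Borel matching without short augmenting paths and transfer it to finite graphs. Lovász [Lo2, Chapter 22] gives a streamlined local algorithm. The most elementary version I know is that of Farhadi, Hajiaghayi and Mahdavi [FHM, Lemma 3.3]. Even that version needs:

- a structural lemma producing many disjoint short augmentations;
- a local rule that performs augmentations without conflicts;
- an estimate of the progress in each round;
- an iteration, with control of the number of rounds and the radius of dependence.

**The matching polynomial.** Bordenave, Lelarge and Salez [BLS] prove that the monomer–dimer model is local, using its recursion and analytic continuation, and then let the temperature tend to zero. They also remove the degree bound. Correlation decay [BGKNT] can replace the analytic step. Abért, Csikvári, Frenkel and Kun [ACFK] give a short proof from three inputs: the Heilmann–Lieb theorem on the roots of the matching polynomial, the locality of the power sums of these roots, and a bound on the number of small nonzero roots.

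### What is new

The contribution is the proof in Section 2. It uses no augmenting paths, no algorithm, no limit object, no correlation decay and no theorem about the matching polynomial. It needs only two trivial facts about matchings:

- deleting an edge does not increase $\nu$;
- deleting both ends of an edge of a maximum matching decreases $\nu$ by exactly one.

Its outside inputs are basic linear algebra and the Weierstrass approximation theorem. Section 3 replaces the latter by a Taylor series.

The tools have a history. The matrix is Tutte's [T], evaluated at random as in Lovász [Lo1]. Random determinants were used to count matchings by Godsil and Gutman [GG]. Barvinok [B] showed that continuous entries give estimates within a simply exponential factor. Friedland [F] studied the expected logarithm of a shifted skew-symmetric determinant as a lower bound for the logarithm of the matching polynomial. The lemma below is an elementary relative of these estimates. Polynomial approximation of spectral quantities is standard in work on local limits; see Lück [Lü] and Lyons [Ly]. To my knowledge, random determinants have not previously been used to prove this theorem.

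## 2. The proof

Fix $t>1$. Orient the edges of $G=(V,E)$ arbitrarily, and let the variables $x_e$, $e\in E$, be independent and uniform on $[-t,t]$. Define a $V\times V$ matrix $A$ by
$$A_{uv}=x_e,\qquad A_{vu}=-x_e\qquad\text{for each edge $e$ oriented from $u$ to $v$,}$$
with all other entries zero. Since $x_e$ and $-x_e$ have the same law, the law of $A$ does not depend on the orientation. Put
$$D(G)=\det(I+A).$$
For a subgraph $H$, define $D(H)$ using the same variables. An empty determinant equals $1$.

The eigenvalues of any real skew-symmetric matrix $A$ have the form $i\theta_j$ with $\theta_j$ real, and the nonzero ones come in conjugate pairs. Hence
$$\det(I+A)=\prod_j\sqrt{1+\theta_j^2}\ \ge\ 1. \tag{1}$$

**Lemma.** *For every graph $G=(V,E)$, with $\nu=\nu(G)$,*
$$D(G)\le 4^{|E|}\,t^{2\nu}\qquad\text{and}\qquad \mathbb E\log D(G)\ge 2\nu\log t-2|E|.$$
*In particular, $\bigl|\mathbb E\log D(G)-2\nu\log t\bigr|\le 2|E|$.*

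**Proof.** We use induction on $|E|$. If there are no edges, then $D(G)=1$ and $\nu=0$. Otherwise, take an edge $e=uv$ of a maximum matching. Then $\nu(G-u-v)=\nu-1$ and $\nu(G-e)\le\nu$, and both graphs have fewer edges than $G$.

Fix all variables except $x=x_e$. In the expansion of the determinant, $x^2$ arises exactly from the permutations that swap $u$ and $v$. Thus
$$D(G)=P(x)=D(G-u-v)\,x^2+bx+D(G-e),$$
where the coefficients do not depend on $x$. By (1), $P$ is positive on the whole real line and has positive leading coefficient.

For the upper bound, positivity and induction give
$$D(G)\le P(x)+P(-x)=2D(G-u-v)\,x^2+2D(G-e)\le 4^{|E|}\,t^{2\nu}.$$

For the lower bound, complete the square. If $P$ has its minimum at $a$, then
$$D(G)=D(G-u-v)\,(x-a)^2+P(a)\ \ge\ D(G-u-v)\,(x-a)^2.$$
For every $s\ge0$ we have $\mathbb P_x(|x-a|\le s)\le\min(1,s/t)=\mathbb P_x(|x|\le s)$. Therefore
$$\mathbb E_x\log|x-a|\ \ge\ \mathbb E_x\log|x|=\log t-1.$$
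Taking logarithms and averaging, first over $x$ and then over the other variables, we get
$$\mathbb E\log D(G)\ \ge\ \mathbb E\log D(G-u-v)+2\log t-2\ \ge\ 2\nu\log t-2|E|,$$
where the last step is the induction hypothesis. ∎

**Proof of the Theorem.** Choose a polynomial $q$ with
$$\bigl|q(s)-\tfrac12\log(1+s)\bigr|\le1\qquad\text{for }0\le s\le d^2t^2,$$
and let $r\ge1$ bound its degree. Both depend only on $d$ and $t$.

Let $G$ have degrees at most $d$. The absolute row sums of $A$ are at most $dt$, so the eigenvalues $\theta_j^2$ of $-A^2$ lie in $[0,d^2t^2]$. By (1),
$$\bigl|\log D(G)-\operatorname{tr}q(-A^2)\bigr|\le|V|.$$

The diagonal entry $q(-A^2)_{vv}$ is a weighted sum over closed walks from $v$ of length at most $2r$. These walks stay in $B_r(v)$. So the expectation of this entry is a number $f(B_r(v))$ that depends only on the rooted isomorphism type of the ball. Take expectations, apply the Lemma with $2|E|\le d|V|$, and divide by $2|V|\log t$:
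$$\left|\,m(G)-\frac1{2\log t}\sum_B f(B)\,p_{G,r}(B)\right|\ \le\ \frac{d+1}{2\log t}. \tag{2}$$

The sum runs over finitely many ball types, so it converges along $(G_n)$. Hence
$$\limsup_n m(G_n)-\liminf_n m(G_n)\le\frac{d+1}{\log t}.$$
Let $t\to\infty$. ∎

## 3. Complements

The proof is complete. This section records what else the same argument gives.

**An explicit constant-time estimator.** Put $c=1+d^2t^2$ and $y=1-(1+s)/c$. For $0\le s\le d^2t^2$ we have $0\le y\le1-1/c$ and
$$\log(1+s)=\log c-\sum_{k\ge1}\frac{y^k}{k}.$$
The terms with $k>r$ sum to at most $c/r$. We may therefore take $r=\lceil c\rceil$ and let $q$ be half of the truncated series.

Given $\varepsilon>0$, take $t=e^{(d+1)/\varepsilon}$, so that the error in (2) is $\varepsilon/2$. Average $f(B_r(v))/(2\log t)$ over independent uniform vertices $v$. Since $f$ takes finitely many values, Chebyshev's inequality shows that a sample size depending only on $d$ and $\varepsilon$ estimates $m(G)$ within $\varepsilon$, with probability greater than $1-\varepsilon$. This is the algorithmic consequence drawn in [EL].

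The radius is exponential in $d/\varepsilon$, and no gain in efficiency over known algorithms is claimed. The method estimates the size of a maximum matching without constructing one.

**The value of the limit.** Let $\sigma_G$ be the expected empirical eigenvalue distribution of $-A^2/t^2$. It is a probability measure on $[0,d^2]$ that does not depend on $t$. By the closed-walk argument, its moments converge along $(G_n)$, so $\sigma_{G_n}$ converges weakly to some $\sigma$. The Lemma and (1) give
$$\left|\lim_n m(G_n)-\int\frac{\log(1+t^2s)}{4\log t}\,d\sigma(s)\right|\le\frac d{2\log t}.$$
The integrand is uniformly bounded for $t\ge2$ and tends to $\frac12\mathbf 1_{s>0}$ as $t\to\infty$. Thus
$$\lim_n m(G_n)=\frac{1-\sigma(\{0\})}2.$$
This is a limiting form of the Tutte–Lovász formula, which says that $\nu$ is half the generic rank of $A$.

**Weighted matchings.** Give the edges weights $w_e\in[0,1]$, and let $\nu_w$ be the maximum weight of a matching. Take $x_e$ uniform on $[-t^{w_e},t^{w_e}]$. In the Lemma, choose $e=uv$ in a nonempty maximum-weight matching. Then
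$$\nu_w(G-u-v)=\nu_w(G)-w_e,\qquad x_e^2\le t^{2w_e},\qquad \mathbb E\log|x_e|=w_e\log t-1.$$
The same induction proves the Lemma with $\nu_w$ in place of $\nu$. Now $f$ is a bounded continuous function of the weighted ball. Hence $\nu_w(G_n)/|V(G_n)|$ converges whenever the degrees are bounded and, for every $r$, the law of the weighted $r$-ball at a uniform vertex converges weakly.

**Unbounded degrees.** The extension due to [BLS] follows by the usual truncation. Suppose that for every $r$ the distributions $p_{G_n,r}$ converge pointwise to a probability distribution on the countable set of finite rooted graphs. They then converge in total variation.

Let $G_n^{(d)}$ be obtained by deleting every edge that has an end of degree greater than $d$. Its $r$-balls are determined by the $(r+1)$-balls of $G_n$, so $m(G_n^{(d)})$ converges by the Theorem. The difference $m(G_n)-m(G_n^{(d)})$ lies between $0$ and the proportion of vertices of $G_n$ with degree greater than $d$. This proportion tends to a limit $\delta_d$, and $\delta_d\to0$ as $d\to\infty$. Hence $\limsup_n m(G_n)-\liminf_n m(G_n)\le\delta_d$ for every $d$, and $m(G_n)$ converges.

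## References

The references are for credit and comparison. No result from them is used in the proofs.

[ACFK] M. Abért, P. Csikvári, P. E. Frenkel, G. Kun, Matchings in Benjamini–Schramm convergent graph sequences, *Trans. Amer. Math. Soc.* 368 (2016), 4197–4218.

[B] A. Barvinok, Polynomial time algorithms to approximate permanents and mixed discriminants within a simply exponential factor, *Random Structures Algorithms* 14 (1999), 29–61.

[BGKNT] M. Bayati, D. Gamarnik, D. Katz, C. Nair, P. Tetali, Simple deterministic approximation algorithms for counting matchings, *Proc. STOC* 2007, 122–127.

[BLS] C. Bordenave, M. Lelarge, J. Salez, Matchings on infinite graphs, *Probab. Theory Related Fields* 157 (2013), 183–208.

[EL] G. Elek, G. Lippner, Borel oracles. An analytical approach to constant-time algorithms, *Proc. Amer. Math. Soc.* 138 (2010), 2939–2947.

[F] S. Friedland, FPRAS for computing a lower bound for weighted matching polynomial of graphs, arXiv:cs/0703029 (2007).

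[FHM] A. Farhadi, M. Hajiaghayi, M. Mahdavi, Maximum-weight matching in random-order streams: a one-pass $(1-\epsilon)$-approximation, arXiv:2611.17248 (version of December 2026).

[GG] C. D. Godsil, I. Gutman, On the matching polynomial of a graph, in *Algebraic Methods in Graph Theory* (Szeged, 1978), North-Holland, 1981, 241–249.

[Lo1] L. Lovász, On determinants, matchings, and random algorithms, *Fundamentals of Computation Theory* (FCT 1979), 565–574.

[Lo2] L. Lovász, *Large Networks and Graph Limits*, AMS Colloquium Publications 60, 2012.

[Lü] W. Lück, Approximating $L^2$-invariants by their finite-dimensional analogues, *Geom. Funct. Anal.* 4 (1994), 455–481.

[Ly] R. Lyons, Asymptotic enumeration of spanning trees, *Combin. Probab. Comput.* 14 (2005), 491–522.

[NO] H. N. Nguyen, K. Onak, Constant-time approximation algorithms via local improvements, *Proc. FOCS* 2008, 327–336.

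[T] W. T. Tutte, The factorization of linear graphs, *J. London Math. Soc.* 22 (1947), 107–111.
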